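\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\MS}{\mathit{MS}}
\newcommand{\PS}{\mathit{PS}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{The Exact Digitisation Error of Markov Automata,
and Bounds Independent of the Time Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Exact Digitisation Error of Markov Automata}
\institute{}
\maketitle

\begin{abstract}
Timed reachability in Markov automata (MA) is commonly approximated by
cutting the time bound $b$ into $k$ steps of length $\delta$. For exit
rates at most $\lambda$, the standard error bound is
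$1-e^{-\lambda b}(1+\lambda\delta)^k$. This paper determines the optimal
bound for maximal probabilities, for all $\lambda$, $b$ and $k$. It is the
total variation distance between the Poisson distribution with mean
$\lambda b$ and the binomial distribution with parameters $k$ and
$1-e^{-\lambda\delta}$. The formula fails for minimal probabilities, but
it is asymptotically exact for them and for arbitrary time intervals. We
also show that the linear variant of digitisation has error at most
$3\lambda\delta$, whatever the MA and the time bound. For intervals
$[a,b]$ its error is $O(\lambda\delta\sqrt{\log(2+\lambda a)})$, and the
square root of the logarithm cannot be lowered.
\end{abstract}

\section{Introduction}

Markov automata (MA)~\cite{EHZ10} combine nondeterministic choice,
probabilistic branching and exponentially distributed delays. Guck,
Hatefi, Hermanns, Katoen and Timmer~\cite{GHHKT13,GHHKT14} gave algorithms
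for their quantitative analysis. For timed reachability they use
\emph{digitisation}, building on~\cite{ZN10,HH12}. The time bound $b$ is
divided into $k$ steps of length $\delta$, and at most one Markovian
transition is allowed per step. If all exit rates are at most $\lambda$,
the true maximal probability $p_{\max}$ and its digitised counterpart
$p^\delta_{\max}$ satisfy~\cite[Thm.~6]{GHHKT13}
\begin{equation}\label{eq:old}
 0\ \le\ p_{\max}-p^\delta_{\max}\ \le\
 1-e^{-\lambda b}(1+\lambda\delta)^k .
\end{equation}
For large $k$ the right-hand side is about $(\lambda b)^2/(2k)$, so the
number of steps that it prescribes is quadratic in the time bound. The
same error term is used for multi-objective analysis~\cite{QJK17} and, in
2026, for parametric MA~\cite{GVW26}.

Later work has mainly changed the method. There are higher-order schemes
for interactive Markov chains~\cite{HH15} and for continuous-time Markov
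games~\cite{FRSZ16}. The scheme of order $r$ in~\cite{FRSZ16} has error
$O(\lambda b\,(\lambda\delta)^r)$. Other algorithms adapt the
uniformisation rate~\cite{BHHK15} or the step size~\cite{BF19} to the
model. For general nonexpansive operators, Sorin and Vigeral~\cite{SV16}
bound the error of Euler's method by a multiple of
$\lambda\sqrt{b\delta}$. For a fixed step size, all the error bounds just
quoted grow like a power of $b$.

This paper gives the optimal form of~\eqref{eq:old}, and then removes the
dependence on the time bound.
\begin{itemize}
\item The least valid right-hand side in~\eqref{eq:old} is
 $\Delta=\dtv(\Po_{\lambda b},\Bi_{k,1-e^{-\lambda\delta}})$, for all
 values of the parameters (Theorem~\ref{thm:exact}). For long horizons and
 fine steps it is smaller than the bound in~\eqref{eq:old} by a factor of
 about $\sqrt{2\pi\lambda b}$.
\item If a state with exit rate $E(s)$ is left with probability
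 $E(s)\delta$ per step, instead of $1-e^{-E(s)\delta}$, the error is at
 most $3\lambda\delta$ for every $b$ (Theorem~\ref{thm:lin}). This holds
 for maxima, minima and games. For intervals $[a,b]$, a factor of order
 $\sqrt{\log\lambda a}$ is sufficient and necessary
 (Theorems~\ref{thm:linint} and~\ref{thm:log}).
\item For the original digitisation, $\Delta$ is the worst-case error up
 to lower-order terms for minima and for all intervals
 (Theorem~\ref{thm:all}). On $[0,b]$ the error is also at most
 $(3+\sqrt n/4)\lambda\delta$ for an MA with $n$ Markovian states, and the
 order $\sqrt n$ is optimal (Theorem~\ref{thm:states}).
\end{itemize}
Both digitisations are first-order methods, so higher-order schemes remain
preferable when $b$ is fixed and the required error tends to zero.

Without nondeterminism, the link with Poisson approximation is classical.
After uniformisation~\cite{Jen53}, the exact and the digitised values are
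a Poisson and a binomial mixture of the powers of one matrix;
compare~\cite{DP86}. The difficulty in MA is that policies observe time,
and the two models give them different information about the number of
transitions still to come. Theorem~\ref{thm:log} and
Example~\ref{ex:min} show that this difference can matter.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:max} gives the
exact error for maximal probabilities, and Section~\ref{sec:lin} treats
linear digitisation. Section~\ref{sec:other} returns to the original
digitisation for the remaining objectives. Section~\ref{sec:conc} lists
what is left open. All proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Markov automata.}
We consider closed MA under maximal progress, as in~\cite{GHHKT13}. The
finite state space $S$ of an MA $\M$ is partitioned into Markovian states
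$\MS$ and probabilistic states $\PS$. A state $s\in\MS$ is left after an
exponential delay with rate $E(s)>0$, and its successor has distribution
$\mathbf P(s,\cdot)$. Self-loops are allowed. A state in $\PS$ is left at
once by one of finitely many actions, each of which determines a
distribution on $S$. Actions are chosen by a measurable policy that sees
the timed history. We assume that $\M$ is non-Zeno: from every state and
under every policy, $\MS$ is reached almost surely. Throughout, $\lambda$
is an upper bound on the exit rates.

\paragraph{Timed reachability.}
Fix $\opt\in\{\max,\min\}$, an initial state, a set $G\subseteq S$, and an
interval $I=[a,b]$ with $0\le a\le b$ and $b>0$. Let $p_\opt$ be the
optimal probability of occupying a state of $G$ at some time in $I$.

For $x\in\mathbb R^{\MS}$ and $s\in S$, let $\bar x(s)$ be the optimal
expected value of $x$ in the first Markovian state visited from $s$; thus
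$\bar x=x$ on $\MS$. One stationary deterministic policy attains
$\bar x(s)$ for all $s$ simultaneously~\cite{BT91}. For $s\in\MS$ put
$(\Psi x)(s)=\sum_{s'}\mathbf P(s,s')\,\bar x(s')$. In differential form,
the fixed point characterisation~\cite[Lemma~1]{GHHKT13} and its analogue
for minima say that $p_\opt$ is obtained from the equation
\begin{equation}\label{eq:ode}
 v'(t)(s)=E(s)\,\bigl(\Psi v(t)-v(t)\bigr)(s)\qquad(s\in\MS)
\end{equation}
in two phases.
\begin{enumerate}
\item Turn the states of $G$ into absorbing Markovian states. Solve
 \eqref{eq:ode} in this MA for $b-a$ time units, starting from the
 indicator vector $\one_G$.
\item If $a>0$, restrict the result to the original set $\MS$. Starting
 from it, solve~\eqref{eq:ode} in the original MA for $a$ time units.
\end{enumerate}
If $x$ is the final vector, $p_\opt$ is the value of $\bar x$ in the
initial state.

\paragraph{Digitisation.}
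Let $b=k\delta$ with $k\in\mathbb N$, and let $a$ be a multiple of
$\delta$. The \emph{digitised} value $p^\delta_\opt$ is obtained by the
same two phases, with every $\delta$ time units of~\eqref{eq:ode} replaced
by one application of
\begin{equation}\label{eq:W}
 (Wx)(s)=x(s)+\bigl(1-e^{-E(s)\delta}\bigr)\,(\Psi x-x)(s).
\end{equation}
For $a=0$ this is step-bounded value iteration in the digitised MA
$\M_\delta$ of~\cite{GHHKT13}. If $\lambda\delta\le1$, the \emph{linearly
digitised} value $p^\lin_\opt$ is defined likewise, with $E(s)\delta$ in
place of $1-e^{-E(s)\delta}$. This is Euler's method for~\eqref{eq:ode}.
The two schemes have the same cost per step.

\paragraph{Distributions.}
We write $\Po_t$ for the Poisson distribution with mean $t$, $\Bi_{k,q}$
for the binomial distribution, and
$\dtv(\mu,\nu)=\sum_j(\mu(j)-\nu(j))^+$ for the total variation distance.
Here $y^+=\max\{y,0\}$, and we put $\ln^+y=\ln\max\{y,1\}$. We abbreviate
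\[
 T=\lambda b,\qquad q=1-e^{-\lambda\delta},\qquad
 \psi_j=\Po_T(j),\qquad \beta_j=\Bi_{k,q}(j),
\]
and $\Delta=\dtv(\Po_T,\Bi_{k,q})$. The \emph{Erlang chain} of length $m$
is a path of $m$ transitions of rate $\lambda$ from the initial state to
an absorbing goal state.

\section{Maximal reachability objectives}\label{sec:max}

The bound~\eqref{eq:old} is the probability that a Poisson process of rate
$\lambda$ jumps at least twice in some step. The first theorem shows that
only the distribution of the total number of jumps matters.

\begin{theorem}\label{thm:exact}
Let $I=[0,b]$ with $b=k\delta$. Every MA with exit rates at most $\lambda$
satisfies
\[
 p^\delta_{\max}\ \le\ p_{\max}\ \le\ p^\delta_{\max}+\Delta .
\]
More generally, for every $c\in(0,1]$,
\begin{equation}\label{eq:hockey}
 c\,p_{\max}\ \le\ p^\delta_{\max}+\sum_{j\ge0}(c\,\psi_j-\beta_j)^+ .
\end{equation}
For all $\lambda$, $b$, $k$ and $c$, some Erlang chain attains equality
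in~\eqref{eq:hockey}.
\end{theorem}

The idea is to give a policy of $\M_\delta$ an artificial clock. It draws
$k$ independent uniform points in $[0,b]$, sorts them, and pretends that
the $i$-th step takes place at the $i$-th point. Given that $j$ steps
carry a jump, their pretended times are distributed exactly as the jump
times of a Poisson process with $j$ jumps. The policy can therefore
imitate any timed policy, and only the distribution of $j$ is wrong.

The case $c<1$ of~\eqref{eq:hockey} mixes relative and absolute error.
When the computed value is small, as it is for rare events, this
determines all that can be inferred from it.

\begin{corollary}\label{cor:range}
Let $I=[0,b]$, let $j\le k$ satisfy $\beta_j<\psi_j$, and let
$\theta\in[0,1]$. Consider all MA with exit rates at most $\lambda$ and
$p^\delta_{\max}=\theta\beta_j+\sum_{i>j}\beta_i$. Their values $p_{\max}$
form exactly the interval
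\[
 \Bigl[\ \theta\beta_j+\sum_{i>j}\beta_i,\ \
 \theta\psi_j+\sum_{i>j}\psi_i\ \Bigr].
\]
\end{corollary}

The size of $\Delta$ is as follows.

\begin{proposition}\label{prop:size}
\begin{enumerate}
\item[(i)] For all parameters,
 $\Delta\le\lambda\delta\,\bigl(1+\sqrt{T/(8e)}\bigr)$.
\item[(ii)] If $T$ is fixed and $k\to\infty$, then
 $\Delta\sim\psi_{\lfloor T\rfloor}\,T^2/(2k)$.
\item[(iii)] If $T\to\infty$ and $\lambda\delta\sqrt T\to0$, then
 $\Delta\sim\lambda\delta\sqrt{T/(8\pi)}$.
\end{enumerate}
\end{proposition}

By (ii), the ratio of the new bound to the old one tends to
$\psi_{\lfloor T\rfloor}\approx(2\pi T)^{-1/2}$. For $\lambda b=1000$ and
high precision, an unchanged implementation of digitisation thus certifies
the same error with about $79$ times fewer steps.

\section{Linear digitisation}\label{sec:lin}

The factor $\sqrt T$ in $\Delta$ comes from a bias: rounding every delay
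up slows the MA down. Linear digitisation preserves mean delays, and its
errors do not accumulate over time.

\begin{theorem}\label{thm:lin}
Let $I=[0,b]$ and $\lambda\delta\le1$. For every MA with exit rates at
most $\lambda$ and for $\opt\in\{\max,\min\}$,
\[
 |p_\opt-p^\lin_\opt|\ \le\ 3\lambda\delta .
\]
\end{theorem}

So $\lceil3\lambda b/\varepsilon\rceil$ steps suffice for error
$\varepsilon\le1$, where~\eqref{eq:old} asks for about
$(\lambda b)^2/(2\varepsilon)$. The bound is optimal up to the constant:
for the Erlang chain of length one and $b=1/\lambda$, the error is
$e^{-1}-(1-1/k)^k\sim\lambda\delta/(2e)$.

The proof lets each step consume a random amount of real time with mean
$\delta$. After $k$ steps the real and the discrete clock differ by about
$\delta\sqrt T$. A head start of this size changes the value by only
$O(\lambda\delta)$, and with probability at least $1/2$ it is never used
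up. If it is used up, the argument starts afresh.

\begin{remark}\label{rem:games}
The proof also covers two-player continuous-time Markov games with
absorbing goal locations. There, linear digitisation is the ``single
$\varepsilon$-net'' of~\cite{FRSZ16}, and the bound $\lambda^2b\delta$
given there for the error in the value improves to $3\lambda\delta$.
\end{remark}

A head start is useful only if the value is monotone in time. For
intervals with $a>0$ it need not be, and we pay a slowly growing factor.

\begin{theorem}\label{thm:linint}
Let $I=[a,b]$ and $\lambda\delta\le1$. For every MA with exit rates at
most $\lambda$ and for $\opt\in\{\max,\min\}$,
\[
 |p_\opt-p^\lin_\opt|\ \le\
 \Bigl(10+3\sqrt{\ln^+(\lambda a)}\Bigr)\lambda\delta .
\]
\end{theorem}

\begin{theorem}\label{thm:log}
There is a constant $C$ with the following property. For every
sufficiently small $\delta>0$ there are an MA with all exit rates equal
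to~$1$, a goal set, and a multiple $b$ of $\delta$ with
$1/\delta\le b\le\exp(C/\delta^2)$, such that for $I=[b,b]$,
\[
 p^\lin_{\max}-p_{\max}\ \ge\ 1/2 .
\]
\end{theorem}

Hence the factor in Theorem~\ref{thm:linint} cannot be replaced by any
function that is $o(\sqrt{\ln\lambda a})$. The reason is that a policy of
the discrete model can predict the number of remaining jumps slightly
better than a timed policy: the variance is smaller by the factor
$1-\delta$. The MA of Theorem~\ref{thm:log} tests such predictions on
$\Theta(\delta^{-2})$ different time scales.

\section{Minimal and interval reachability objectives}\label{sec:other}

We return to the digitisation~\eqref{eq:W}. Although~\eqref{eq:old} holds
for minima as well, Theorem~\ref{thm:exact} does not.

\begin{example}\label{ex:min}
Let all exit rates be $1$, and let $\delta=\ln2$, $k=2$ and $I=[0,b]$.
The initial state is Markovian and leads to a state with two actions. The
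first enters an Erlang chain of length one. The second reaches the goal
with probability $1/4$, and otherwise enters an Erlang chain of length
two. Then $p^\delta_{\min}=\frac12\min\{\frac12,\frac14\}=\frac18$, while
\[
 1-p_{\min}
 =e^{-b}\Bigl(1+\int_0^b\max\{1,\tfrac34(1+t)\}\dd t\Bigr)
 =\tfrac14\Bigl(\tfrac{25}{24}+\tfrac34\bigl(b+\tfrac{b^2}2\bigr)\Bigr).
\]
So $p_{\min}-p^\delta_{\min}>0.174$, whereas
$\Delta=1-\frac14(1+b+b^2/2)<0.164$. \qed
\end{example}

The excess over $\Delta$ is always of lower order. This follows from
Section~\ref{sec:lin}, since~\eqref{eq:W} is the linear digitisation of an
MA with slightly smaller rates.

\begin{theorem}\label{thm:all}
Let $I=[a,b]$ and $\opt\in\{\max,\min\}$. Let $\mathit{err}$ be the
supremum of $|p_\opt-p^\delta_\opt|$ over all MA with exit rates at most
$\lambda$ and all goal sets. Then
\[
 \Delta\ \le\ \mathit{err}\ \le\ \Delta+
 \begin{cases}
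  4\lambda\delta & \text{if } a=0,\\
  \bigl(11+3\sqrt{\ln^+(\lambda a)}\bigr)\lambda\delta & \text{if } a>0.
 \end{cases}
\]
In particular, if $T\to\infty$ and $\lambda\delta\sqrt T\to0$, then
$\mathit{err}\sim\lambda\delta\sqrt{T/(8\pi)}$, uniformly in $a$.
\end{theorem}

The extremal Erlang chains grow with $T$. For a fixed MA and $a=0$, even
the original digitisation has an error bound that does not depend on $b$.

\begin{theorem}\label{thm:states}
Let $I=[0,b]$ and $\opt\in\{\max,\min\}$. Every MA with exit rates at most
$\lambda$ and $n=|\MS\setminus G|$ satisfies
\[
 0\ \le\ p_\opt-p^\delta_\opt\ \le\
 \bigl(3+\tfrac14\sqrt n\bigr)\lambda\delta .
\]
If $n\le T$, $n\to\infty$ and $\lambda\delta\sqrt n\to0$, there are such
MA with error at least $(1-o(1))\,\lambda\delta\sqrt{n/(8\pi)}$.
\end{theorem}

\section{Conclusion}\label{sec:conc}

We have determined the worst-case digitisation error for maximal
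time-bounded reachability exactly, and have shown that linear digitisation
needs only linearly many steps in the time bound. For minima and for
intervals, the worst-case error of the original scheme is known only up to
the additive terms of Theorem~\ref{thm:all}. The best coefficient of
$\sqrt n$ in Theorem~\ref{thm:states} is also open. It lies between
$1/\sqrt{8\pi}\approx0.199$ and $1/4$.

\appendix

\section{Auxiliary results}

In all proofs we rescale time so that $\lambda=1$. Then $T=b=k\delta$ and
$q=1-e^{-\delta}$. Since $2\sinh(\delta/2)\ge\delta$, we have
\begin{equation}\label{eq:q}
 \delta e^{-\delta/2}\le q\le\delta .
\end{equation}
Inequalities between vectors are componentwise, and $\|\cdot\|$ is the
maximum norm.

\paragraph{Poisson estimates.}
Barbour and Hall~\cite[Thm.~1]{BH84} proved that, for all $k$ and
$\eta\in[0,1]$,
\begin{equation}\label{eq:BH}
 \dtv(\Bi_{k,\eta},\Po_{k\eta})\le\eta .
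\end{equation}
We also use two standard bounds, for $0\le t'\le t$ and $u>0$:
\begin{equation}\label{eq:Po}
 \dtv(\Po_t,\Po_{t'})\le\int_{t'}^t\max_j\Po_u(j)\dd u,\qquad
 \max_j\Po_u(j)\le\min\Bigl\{1,\frac1{\sqrt{2eu}}\Bigr\}.
\end{equation}
The first holds because $\partial_u\Po_u(j)=\Po_u(j-1)-\Po_u(j)$ and
$\Po_u$ is unimodal. For the second, $\sqrt u\,\Po_u(j)$ takes its maximum
$c_j$ at $u=j+\frac12$. Here $c_0=(2e)^{-1/2}$, and
$\ln(c_{j+1}/c_j)=\int_{j+1/2}^{j+3/2}\ln u\dd u-\ln(j+1)\le0$ by
concavity.

\paragraph{Bellman maps.}
Let $Z$ be a finite set. We call $\Phi\colon\mathbb R^Z\to\mathbb R^Z$ a
\emph{Bellman map} if there is a finite set $\mathcal A$ of stochastic
matrices such that for all $x,y$ some $A\in\mathcal A$ satisfies
\begin{equation}\label{eq:star}
 \Phi x\le Ax\qquad\text{and}\qquad Ay\le\Phi y .
\end{equation}
Then $\Phi x-\Phi y\le A(x-y)$, and so
\begin{equation}\label{eq:nonexp}
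 \|(\Phi x-\Phi y)^+\|\le\|(x-y)^+\| .
\end{equation}
Thus $\Phi$ is monotone and nonexpansive. Taking $x=y$ gives $\Phi x=Ax$,
so $\Phi$ preserves $[0,1]^Z$. We always take the first suitable matrix in
a fixed enumeration of $\mathcal A$, which makes the choice measurable.

For an MA we use $Z=\MS$ and
\[
 (\Phi x)(s)=(1-E(s))\,x(s)+E(s)\,(\Psi x)(s).
\]
Each stationary deterministic policy turns this formula into a stochastic
matrix. With $\mathcal A$ the set of these matrices,
$\Phi x=\opt_{A\in\mathcal A}Ax$, and one matrix attains the optimum in all
components. Property~\eqref{eq:star} holds with a matrix optimal for $x$
if $\opt=\max$, and with one optimal for $y$ if $\opt=\min$. For the
uniformised games of Remark~\ref{rem:games}, choose actions optimal for
$x$ in the maximiser's locations and actions optimal for $y$ in the
minimiser's. If $G$ is absorbing, then $\Phi\one_G\ge\one_G$.

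Equation~\eqref{eq:ode} reads $v'=\Phi v-v$. For any Bellman map, let
$V_tx$ be the solution of this equation at time $t$ with initial value
$x$, and let $K_\eta=(1-\eta)\Id+\eta\Phi$ for $0<\eta\le1$. A step of
linear digitisation is $K_\delta$.

\begin{lemma}\label{lem:flow}
The maps $K_\eta$ and $V_t$ are monotone and nonexpansive, and preserve
$[0,1]^Z$. For $x\in[0,1]^Z$ we have
$\|V_{j\eta}x-K_\eta^jx\|\le j\eta^2$. If $\Phi x\ge x$, then $V_tx$ is
nondecreasing in $t$.
\end{lemma}

\begin{proof}
The first claims are clear for $K_\eta$. They pass to
$V_t=\lim_jK_{t/j}^j$, as Euler's method converges for Lipschitz
equations. The map $\Phi-\Id$ is $2$-Lipschitz and has norm at most $1$ on
$[0,1]^Z$. Hence $\|V_\eta x-K_\eta x\|\le\int_0^\eta2u\dd u=\eta^2$, and
by nonexpansiveness these errors at most add up. If $\Phi x\ge x$, then
$K_\eta^jx\ge x$ for all $\eta$ and $j$. So $V_ux\ge x$, and
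$V_{t+u}x=V_tV_ux\ge V_tx$. \qed
\end{proof}

\begin{lemma}\label{lem:series}
Let $x\in[0,1]^Z$ and $v(t)=V_tx$, and let $A\colon[0,1]\to\mathcal A$ be
measurable. Put $r_0=x$ and
\[
 r_j=\EE\bigl[A(U_j)\cdots A(U_1)\,x\bigr]\in[0,1]^Z ,
\]
where $U_1<\dots<U_j$ are the order statistics of $j$ independent uniform
points in $[0,1]$. If $\Phi v(tu)\le A(u)v(tu)$ for all $u\in[0,1]$, then
$v(t)\le\sum_j\Po_t(j)\,r_j$. The same holds with both inequalities
reversed.
\end{lemma}

\begin{proof}
The function $y(u)=e^{tu}v(tu)$ has derivative $te^{tu}\Phi v(tu)$. So
$y(u)\le x+t\int_0^uA(u')y(u')\dd u'$. The matrices are nonnegative, so
this inequality can be iterated. After $j$ iterations the remainder has
norm at most $e^tt^j/j!$, which tends to $0$. This gives
$y(1)\le\sum_jt^jr_j/j!$. The reverse case is identical. \qed
\end{proof}

Given $t$ and $t'$, choose $A(u)$ by~\eqref{eq:star} for the pair
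$(v(tu),v(t'u))$. Lemma~\ref{lem:series} yields
$v(t)-v(t')\le\sum_j(\Po_t(j)-\Po_{t'}(j))\,r_j$. By symmetry
and~\eqref{eq:Po}, for $x\in[0,1]^Z$ and $0\le t'\le t$,
\begin{equation}\label{eq:reg}
 \|V_tx-V_{t'}x\|\le
 \int_{t'}^t\min\Bigl\{1,\frac1{\sqrt{2eu}}\Bigr\}\dd u .
\end{equation}
The decay rate $u^{-1/2}$ is known for general nonexpansive maps, by work
of Baillon and Bruck~\cite{BB96}.

\begin{lemma}\label{lem:sandwich}
In an MA whose goal states are absorbing and Markovian, and for both
choices of $\opt$,
\[
 K_q^k\one_G\ \le\ W^k\one_G\ \le\ V_b\one_G .
\]
\end{lemma}

\begin{proof}
Let $w_j=W^j\one_G$. The map $W$ is monotone and $w_1\ge w_0$. Hence
$w_{j+1}\ge w_j$, that is, $\Psi w_j\ge w_j$. By concavity,
$1-e^{-E(s)\delta}\ge E(s)q$. So $w_{j+1}\ge K_qw_j$, and the first
inequality follows by induction.

The second is the lower bound in~\eqref{eq:old}; we include the argument.
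Since $v(t)=V_t\one_G$ is nondecreasing, \eqref{eq:ode} gives
\begin{align*}
 v(t+\delta)(s)&=e^{-E(s)\delta}v(t)(s)
 +\int_0^\delta E(s)e^{-E(s)u}\,\bigl(\Psi v(t+\delta-u)\bigr)(s)\dd u\\
 &\ge(Wv(t))(s).
\end{align*}
Induction completes the proof. \qed
\end{proof}

The map $x\mapsto\bar x$ is monotone and positively homogeneous, and
commutes with the addition of constants. It therefore suffices to prove
our upper bounds for Markovian initial states.

\section{Proof of Theorem~\ref{thm:exact}}

Make $G$ absorbing and let $v(t)=V_t\one_G$. The inequality
$p^\delta_{\max}\le p_{\max}$ is part of Lemma~\ref{lem:sandwich}.

\paragraph{Upper bound.}
Choose $A(u)$ with $\Phi v(bu)=A(u)v(bu)$. By Lemma~\ref{lem:series},
\begin{equation}\label{eq:poissonmix}
 v(b)=\sum_j\psi_j\,r_j .
\end{equation}
Put $B(u)=(1-q)\Id+qA(u)$. Since $\opt=\max$, we have $K_qy\ge B(u)y$ for
all $y$ and $u$. By monotonicity,
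\[
 K_q^k\one_G\ \ge\ B(u_k)\cdots B(u_1)\one_G
 \qquad\text{for all }u_1,\dots,u_k\in[0,1].
\]
Let $u_1<\dots<u_k$ be the order statistics of independent uniform points
$X_1,\dots,X_k$, and expand the product. There is one term for each subset
of the points, and we index the subsets by the original labels of the
$X_i$. A subset of size $j$ contributes $q^j(1-q)^{k-j}$ times the product
of its matrices $A(X_i)$, with arguments decreasing from left to right,
applied to $\one_G$. For a fixed set of labels these $j$ points are
independent and uniform. So the expectation of the term is
$q^j(1-q)^{k-j}r_j$. With Lemma~\ref{lem:sandwich} we obtain
\begin{equation}\label{eq:binomialmix}
 W^k\one_G\ \ge\ K_q^k\one_G\ \ge\ \sum_j\beta_j\,r_j .
\end{equation}
By~\eqref{eq:poissonmix} and~\eqref{eq:binomialmix},
$c\,v(b)-W^k\one_G\le\sum_j(c\psi_j-\beta_j)r_j$. As $0\le r_j\le1$, this
proves~\eqref{eq:hockey}.

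\paragraph{Equality.}
Let $\rho_j=\beta_j/\psi_j$. Then $\rho_j=0$ for $j>k$, and
\begin{equation}\label{eq:rho}
 \rho_j=\Bigl(\frac{e^\delta-1}{\delta}\Bigr)^{j}\,
 \prod_{i=0}^{j-1}\Bigl(1-\frac ik\Bigr)\qquad(0\le j\le k+1).
\end{equation}
So $\rho_0=1$, and the ratios $\rho_{j+1}/\rho_j$ decrease for
$0\le j\le k$. The sequence is therefore unimodal, and for $c\in(0,1]$ the
set $\{j\mid\rho_j<c\}$ has the form $\{j\mid j\ge m\}$ with $m\ge1$. The
Erlang chain of length $m$ has $p_{\max}=\sum_{j\ge m}\psi_j$ and
$p^\delta_{\max}=\sum_{j\ge m}\beta_j$. It attains equality
in~\eqref{eq:hockey}. \qed

\paragraph{Proof of Corollary~\ref{cor:range}.}
Take $c=\rho_j\in(0,1)$. By unimodality, $\rho_i\ge c$ for $i\le j$ and
$\rho_i\le c$ for $i>j$. So~\eqref{eq:hockey} becomes
$c\,p_{\max}\le\theta\beta_j+c\sum_{i>j}\psi_i$, which gives the upper
endpoint. It is attained by an MA that enters the Erlang chain of length
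$j$ with probability $\theta$, and that of length $j+1$ otherwise. The
lower endpoint is attained by an MA that moves at once either to the goal
or to a sink. Initial probabilistic mixtures of these two MA give all
values in between. \qed

\paragraph{Proof of Proposition~\ref{prop:size}.}
By~\eqref{eq:BH},
\begin{equation}\label{eq:DeltaPo}
 |\Delta-\dtv(\Po_T,\Po_{kq})|\le q .
\end{equation}

(i) By~\eqref{eq:Po} and~\eqref{eq:q},
$\dtv(\Po_T,\Po_{kq})\le\sqrt{2T/e}\,(1-\sqrt{q/\delta})
\le\sqrt{2T/e}\;\delta/4$.

(ii) For fixed $j$, \eqref{eq:rho} gives
$\rho_j=1+j(T+1-j)/(2k)+O(k^{-2})$. For large $k$ we thus have $\rho_j<1$
at $j=\lfloor T\rfloor+2$, and hence at all larger $j$. Moreover
$j(T+1-j)\psi_j=T^2(\psi_{j-1}-\psi_{j-2})$, where
$\psi_{-1}=\psi_{-2}=0$. Therefore
\[
 \Delta=\sum_{j\le\lfloor T\rfloor+1}\psi_j(\rho_j-1)^+
 =\frac{T^2}{2k}\,\psi_{\lfloor T\rfloor}+O(k^{-2}).
\]

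(iii) Here $T-kq\sim T\delta/2=o(\sqrt T)$. The event
$\{j>\lfloor T\rfloor\}$ and~\eqref{eq:Po} show that
\[
 \int_{kq}^T\Po_u(\lfloor T\rfloor)\dd u\ \le\ \dtv(\Po_T,\Po_{kq})\ \le\
 \int_{kq}^T\max_j\Po_u(j)\dd u .
\]
By Stirling's formula both integrands are $(1+o(1))(2\pi T)^{-1/2}$,
uniformly in $u$. The term $q$ in~\eqref{eq:DeltaPo} is
$o(\delta\sqrt T)$. \qed

\section{Proof of Theorem~\ref{thm:lin}}

For $0<\eta<1$ let $\ell=\ell(\eta)=-\ln(1-\eta)$, and let $X$ be
exponential with mean~$1$. An \emph{$\eta$-step} is the random pair
$(J,\xi)$, where $J$ is the indicator of $X<\ell$ and
$\xi=\min\{X,\ell\}$. We have $\EE J=\EE\xi=\eta$ and
\[
 \mathrm{Var}\,\xi=2\eta-2(1-\eta)\ell-\eta^2
 =\sum_{i\ge3}\frac{2\eta^i}{i(i-1)}\le\eta^3 .
\]
Write $\Phi^0=\Id$ and $\Phi^1=\Phi$. For $t\ge\ell$, a solution
$v(t)=V_tx$ satisfies
$v(t)=e^{-\ell}v(t-\ell)+\int_0^\ell e^{-u}\Phi v(t-u)\dd u$. Hence
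\begin{equation}\label{eq:step}
 K_\eta y=\EE\bigl[\Phi^Jy\bigr],\qquad
 v(t)=\EE\bigl[\Phi^Jv(t-\xi)\bigr]\quad(t\ge\ell).
\end{equation}
Theorem~\ref{thm:lin} is the case $x=\one_G$, $\eta=\delta$ of the next
lemma.

\begin{lemma}\label{lem:monotone}
Let $\Phi$ be a Bellman map, and let $x\in[0,1]^Z$ satisfy $\Phi x\ge x$.
Then $\|V_{k\eta}x-K_\eta^kx\|\le3\eta$ for all $k$ and all
$\eta\in(0,1]$.
\end{lemma}

\begin{proof}
We may assume $\eta\le1/3$. Then
$\ell-\eta\le\eta^2/(2(1-\eta))\le\eta/4$. Let $v(t)=V_tx$, which is
nondecreasing, and $z_j=K_\eta^jx$. Fix $k\ge1$, take independent
$\eta$-steps $(J_i,\xi_i)$, and put
\[
 S_i=\sum_{l=1}^i(\eta-\xi_l),\qquad \theta=\sqrt{k\eta^3}.
\]
Then $S$ is a martingale with increments in $[\eta-\ell,\eta]$, and
$\EE S_k^2\le\theta^2$. Doob's inequality for $(\theta\pm S_i)^2$ gives
\begin{equation}\label{eq:doob}
 \Pr\bigl(\max_{i\le k}S_i>\theta\bigr)\le\tfrac12,\qquad
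 \Pr\bigl(\min_{i\le k}S_i<-\theta\bigr)\le\tfrac12 .
\end{equation}
We bound the two signs of the error separately.

\smallskip\noindent
(i) For $t\ge0$ let $f_j(t)=\|(z_j-v(t))^+\|$, and let
$\varepsilon_j=f_j(j\eta)$. Each $f_j$ is nonincreasing, and $f_0=0$.
By~\eqref{eq:step} and~\eqref{eq:nonexp},
\begin{equation}\label{eq:sub}
 f_{j+1}(t)\le\EE f_j(t-\xi)
\end{equation}
for $t\ge\ell$. Put $R_i=(k-i)\eta+(\ell-\eta)+\theta+S_i$, so that
$R_{i+1}=R_i-\xi_{i+1}$. Let $\tau$ be the first $i\le k$ with
$S_i<-\theta$, and $\tau=k$ if there is none. For $i<\tau$ we have
$R_i\ge\ell$. So~\eqref{eq:sub} and optional stopping give
$f_k(R_0)\le\EE f_{k-\tau}(R_\tau)$.

Since $S_\tau\ge-\theta+\eta-\ell$, we have $R_\tau\ge(k-\tau)\eta$. Thus
$f_{k-\tau}(R_\tau)\le\varepsilon_{k-\tau}$, which is $0$ if $\tau=k$.
By~\eqref{eq:doob}, $f_k(R_0)\le\frac12\max_{j<k}\varepsilon_j$.
By~\eqref{eq:reg},
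\[
 \|v(R_0)-v(k\eta)\|\le(\ell-\eta)+\frac{\theta}{\sqrt{2ek\eta}}
 \le\frac\eta4+\frac\eta{\sqrt{2e}}\le\eta .
\]
Hence $\varepsilon_k\le\eta+\frac12\max_{j<k}\varepsilon_j$. Induction on
$k$ gives $\varepsilon_k\le2\eta$.

\smallskip\noindent
(ii) Extend $v$ by $v(t)=x$ for $t<0$. For $t<\ell$ we then have
\[
 \EE\bigl[\Phi^Jv(t-\xi)\bigr]-v(t)
 =\bigl(e^{-t^+}-e^{-\ell}\bigr)(\Phi x-x)\ge0 .
\]
Now let $f_j(t)=\|(v(t)-z_j)^+\|$ and $\varepsilon_j=f_j(j\eta)$. These
functions satisfy~\eqref{eq:sub} for all real $t$. They are nondecreasing
and $1$-Lipschitz, and $f_0(t)=0$ for $t\le0$.

Put $R_i=(k-i)\eta-\theta+S_i$. Let $\tau$ be the first $i\le k$ with
$S_i>\theta$, and $\tau=k$ if there is none. Again
$f_k(R_0)\le\EE f_{k-\tau}(R_\tau)$. If there is no such $i$, then
$R_k\le0$ and $f_0(R_k)=0$. Otherwise $\tau\ge1$ and
$R_\tau\le(k-\tau)\eta+\eta$, so
$f_{k-\tau}(R_\tau)\le\varepsilon_{k-\tau}+\eta$. By~\eqref{eq:reg},
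\[
 \|v(k\eta)-v(R_0)\|\le\frac{2\theta}{\sqrt{2ek\eta}}\le\eta .
\]
With~\eqref{eq:doob} we get
$\varepsilon_k\le\eta+\frac12(\eta+\max_{j<k}\varepsilon_j)$. Induction on
$k$ gives $\varepsilon_k\le3\eta$. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:linint}}

By Lemma~\ref{lem:monotone}, the first phase produces an error of at most
$3\delta$. The second phase is nonexpansive, so it suffices to apply the
following lemma with $\eta=\delta$ and $a/\delta$ steps.

\begin{lemma}\label{lem:general}
For every Bellman map, every $x\in[0,1]^Z$, all $k$ and all
$\eta\in(0,1]$,
\[
 \|V_{k\eta}x-K_\eta^kx\|\le\Bigl(7+3\sqrt{\ln^+(k\eta)}\Bigr)\eta .
\]
\end{lemma}

\begin{proof}
We may assume $\eta\le1/7$. Let $m=\lceil1/\eta\rceil+1$, so that
$m-1\ge1/\eta$ and $m\eta\le9/7$. For $k\le m$ the claim follows from
Lemma~\ref{lem:flow}. Let $k>m$, $v(t)=V_tx$ and $z_j=K_\eta^jx$.

\smallskip\noindent\emph{A self-correcting clock.}
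We define a process whose index $j$ runs downwards from $k$. Let
$R_k=k\eta$, and write $Q_j=R_j/j$. As long as $j>m$ and $Q_j\le2\eta$,
draw a $Q_j$-step $(J_j,\xi_j)$ and set $R_{j-1}=R_j-\xi_j$. In this case
$\ell(Q_j)<2Q_j<R_j$, so $R_{j-1}>0$ and~\eqref{eq:step} applies at
$t=R_j$. Let $\nu\ge m$ be the index at which the process stops, and set
$Q_j=Q_\nu$ for $m\le j<\nu$.

For $j>\nu$ we have $Q_{j-1}-Q_j=(Q_j-\xi_j)/(j-1)$. Given the past, this
has mean zero and variance at most $8\eta^3/(j-1)^2$. Therefore
\begin{equation}\label{eq:Qvar}
 \EE(Q_j-\eta)^2\le\frac{8\eta^3}{j-1}\qquad(m\le j\le k).
\end{equation}
In particular $\EE(Q_m-\eta)^2\le8\eta^4$. If $\nu>m$ then $Q_m>2\eta$, so
$\Pr(\nu>m)\le8\eta^2$. If $\nu=m$, then~\eqref{eq:reg} and
Lemma~\ref{lem:flow} give $\|v(R_m)-z_m\|\le m|Q_m-\eta|+m\eta^2$. Hence
\begin{equation}\label{eq:end}
 \EE\|v(R_\nu)-z_\nu\|\le8\eta^2+(\sqrt8+1)\,m\eta^2\le7\eta .
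\end{equation}

\smallskip\noindent\emph{A change of measure.}
Define a second law $\widetilde\Pr$ for the process, with the same
stopping rule. Under it, $J_j=1$ has conditional probability $\eta$
instead of $Q_j$. The conditional law of $\xi_j$, given $J_j$ and the
past, is unchanged. The relative entropy of a Bernoulli law with mean $Q$
with respect to one with mean $\eta$ is at most
$(Q-\eta)^2/(\eta(1-\eta))$. By the chain rule and~\eqref{eq:Qvar}, the
relative entropy of $\Pr$ with respect to $\widetilde\Pr$ is at most
\[
 \frac{8\eta^2}{1-\eta}\sum_{j=m+1}^k\frac1{j-1}
 \ \le\ 10\,\eta^2\ln(k\eta).
\]
By Pinsker's inequality, the total variation distance between the two laws
is at most $3\eta\sqrt{\ln(k\eta)}$.

\smallskip\noindent\emph{Comparison.}
For $j>\nu$ choose $A_j$ by~\eqref{eq:star} for the pair
$(v(R_{j-1}),z_{j-1})$. By~\eqref{eq:step}, conditionally on the process
down to index $j$,
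\[
 v(R_j)\le\EE\bigl[A_j^{J_j}v(R_{j-1})\bigr],\qquad
 z_j\ge\widetilde\EE\bigl[A_j^{J_j}z_{j-1}\bigr].
\]
Let $\Pi=A_k^{J_k}\cdots A_{\nu+1}^{J_{\nu+1}}$, a stochastic matrix.
Iterating the two inequalities gives $v(k\eta)\le\EE[\Pi\,v(R_\nu)]$ and
$z_k\ge\widetilde\EE[\Pi\,z_\nu]$. The vector $\Pi z_\nu$ is the same
function of the process under both laws, and it lies in $[0,1]^Z$. So,
by~\eqref{eq:end}, every component of $v(k\eta)-z_k$ is at most
$7\eta+3\eta\sqrt{\ln(k\eta)}$. Choosing $A_j$ for the reversed pair gives
the same bound for $z_k-v(k\eta)$. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:log}}

All constants implied by $O(\cdot)$ are absolute. Let $\kappa=e^{-1/2}$
and $L=\lceil10^4\delta^{-2}\rceil$. For $1\le i\le L$ put
\[
 k_i=4^i\lceil\delta^{-5}\rceil,\qquad t_i=k_i\delta,\qquad
 \omega_i=t_i^{-1/2},\qquad \varphi_i(y)=\cos(\omega_i(y-t_i)).
\]
Thus $\omega_i\le2^{-i}\delta^2$. Let $b=2t_L$. Then $b\ge1/\delta$ and
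$\ln b=O(\delta^{-2})$.

\paragraph{The automaton.}
A Markovian state is a vector $(y_1,\dots,y_L)$ of counters with values in
$\{0,\dots,\lceil b\rceil\}$. Initially all counters are zero. Each
Markovian state has one transition, of rate $1$, to a probabilistic state.
There the policy \emph{starts} any subset of the counters that are still
zero. These counters, and all positive counters below $\lceil b\rceil$,
are then incremented. The set $G$ consists of the Markovian states with
\begin{gather}
 |y_i-t_i|\le\delta t_i/4\quad\text{for all }i,\label{eq:G1}\\
 \sum_i\varphi_i(y_i)\ge L\kappa\,(1+3\delta/8).\label{eq:G2}
\end{gather}
A counter that reaches $\lceil b\rceil$ violates~\eqref{eq:G1}, so the cap
can be ignored. Let $Y_i$ be the final value of counter $i$.

\paragraph{The digitised value.}
Consider the policy that starts counter $i$ at the first jump within the
last $k_i$ steps. Then $Y_i$ is the number of jumps in these steps, and
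has distribution $\Bi_{k_i,\delta}$. By Chebyshev's inequality,
\eqref{eq:G1} fails with probability at most
$\sum_i16/(\delta^2t_i)=O(\delta^2)$.

The characteristic function of a centred Bernoulli variable with parameter
$\delta$ has logarithm $-\delta(1-\delta)\omega^2/2+O(\delta\omega^3)$ at
small $\omega>0$. Hence
\[
 \EE\varphi_i(Y_i)=e^{-(1-\delta)/2}+O(\omega_i)
 =\kappa(1+\delta/2)+O(\delta^2).
\]
For $j<i$, the difference $Y_i-Y_j$ is independent of $Y_j$. As
$\varphi_i$ is $\omega_i$-Lipschitz and $|\varphi_j|\le1$, the covariance
of $\varphi_i(Y_i)$ and $\varphi_j(Y_j)$ is at most
$\omega_i\sqrt{t_j}=2^{j-i}$. So the sum in~\eqref{eq:G2} has variance at
most $3L$. Since $\kappa/8>1/20$, its mean exceeds the threshold by at
least $L\delta/20$ when $\delta$ is small. Thus~\eqref{eq:G2} fails with
probability at most $1200/(L\delta^2)\le0.12$, and
\[
 p^\lin_{\max}\ge0.88-O(\delta^2).
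\]

\paragraph{The true value.}
Fix any policy of the MA. The jumps form a Poisson process of rate $1$
with respect to the filtration $(\mathcal F_t)$ of the run. Let $N(u)$ be
the number of jumps in $[b-u,b]$. Let $\sigma_i$ be the stopping time at
which counter $i$ is started, and let $u_i=b-\sigma_i$. Then $Y_i=N(u_i)$
if $\sigma_i\le b$, and $Y_i=0$ otherwise. Put
\[
 B_i=\{|u_i-t_i|\le\delta t_i/2\}\in\mathcal F_{\sigma_i}.
\]
By Chebyshev's inequality, outside an event of probability $O(\delta^2)$
we have, for all $i$,
\[
 N((1-\delta/2)t_i)<(1-\delta/4)t_i,\qquad
 N((1+\delta/2)t_i)>(1+\delta/4)t_i .
\]
In that case~\eqref{eq:G1} implies all the events $B_i$, because $N$ is
monotone.

On $B_i$, the conditional distribution of $Y_i-1$ given
$\mathcal F_{\sigma_i}$ is $\Po_{u_i}$. Taking the modulus of its
characteristic function gives
\[
 \EE[\varphi_i(Y_i)\mid\mathcal F_{\sigma_i}]
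 \le e^{-u_i(1-\cos\omega_i)}\le\kappa(1+\delta/4)+O(\delta^2)
 \qquad\text{on }B_i .
\]
Define
$D_i=\one_{B_i}\bigl(\varphi_i(Y_i)
-\EE[\varphi_i(Y_i)\mid\mathcal F_{\sigma_i}]\bigr)$. If all $B_i$
and~\eqref{eq:G2} hold and $\delta$ is small, then
$\sum_iD_i\ge L\delta/20$.

We have $\EE D_i^2\le1$. Let $j<i$. On $B_i\cap B_j$ we have
$\sigma_i<\sigma_j$, so this event belongs to $\mathcal F_{\sigma_j}$. On
this event, condition on $\mathcal F_{\sigma_j}$. Then $D_j$ has mean zero
and variance at most $1$. Also, $D_i$ is an $\omega_i$-Lipschitz function
of $Y_j$, which has variance $u_j\le2t_j$. Hence
$|\EE D_iD_j|\le\sqrt2\cdot2^{j-i}$, and
$\EE(\sum_iD_i)^2\le(1+2\sqrt2)L\le4L$. Therefore
$\sum_iD_i\ge L\delta/20$ has probability at most
$1600/(L\delta^2)\le0.16$. As the policy was arbitrary,
\[
 p_{\max}\le0.16+O(\delta^2).
\]
For small $\delta$ the two values differ by at least $1/2$. \qed

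\section{Proof of Theorem~\ref{thm:all}}

An Erlang chain has no choices and its goal is absorbing. Its exact and
digitised values therefore depend neither on $\opt$ nor on $a$, and
Theorem~\ref{thm:exact} gives $\mathit{err}\ge\Delta$.

For the upper bound, let $\M'$ be obtained from $\M$ by changing the exit
rates to $E'(s)=(1-e^{-E(s)\delta})/\delta$, and let $p'_\opt$ be its
exact value. The new rates are at most $\lambda'=q/\delta<1$. The
digitisation of $\M$ is the linear digitisation of $\M'$, and
$\lambda'\delta=q<1$. By Theorems~\ref{thm:lin} and~\ref{thm:linint},
\begin{equation}\label{eq:slow}
 |p'_\opt-p^\delta_\opt|\le
 \begin{cases}
  3q&\text{if }a=0,\\
  \bigl(10+3\sqrt{\ln^+a}\bigr)q&\text{if }a>0 .
 \end{cases}
\end{equation}

It remains to compare $\M$ with $\M'$. Put
\[
 \alpha(s)=\frac{E(s)-E'(s)}{1-\lambda'},\qquad
 \gamma(s)=E(s)-\alpha(s).
\]
The function $y\mapsto y-(1-e^{-y\delta})/\delta$ is convex and
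nonnegative, and vanishes at $0$. So $0\le\alpha(s)\le E(s)\le1$ and
$\gamma(s)\ge0$. Moreover,
\[
 E(s)=\alpha(s)+\gamma(s),\qquad E'(s)=\alpha(s)\lambda'+\gamma(s).
\]
Both MA can thus be run as follows. Take a Poisson process, of rate $1$
for $\M$ and of rate $\lambda'$ for $\M'$. In a Markovian state $s$, each
point of this process triggers a transition with probability $\alpha(s)$.
An independent clock of rate $\gamma(s)$ also triggers a transition.

For a fixed policy, the run up to time $b$ is in both MA the same function
of the Poisson process on $[0,b]$ and of independent randomness with the
same law. Given their number, the points of either process are independent
and uniform. The probabilities of reaching $G$ during $I$ therefore differ
by at most $\dtv(\Po_b,\Po_{\lambda'b})$. This holds for every policy, and
$\lambda'b=kq$. So~\eqref{eq:DeltaPo} gives
$|p_\opt-p'_\opt|\le\Delta+q$. Adding~\eqref{eq:slow} and using
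$q\le\delta$ proves the upper bound. The last claim follows from
Proposition~\ref{prop:size}(iii) and $a\le T$. \qed

\section{Proof of Theorem~\ref{thm:states}}

Make $G$ absorbing and let $v(t)=V_t\one_G$. We need a version
of~\eqref{eq:reg} that depends on $n$. Its proof applies the convexity
argument behind Tanaka's formula to two independent copies of an optimally
controlled run.

\begin{lemma}\label{lem:slope}
For all $t>0$ we have $\|v'(t)\|\le\sqrt n/(2t)$.
\end{lemma}

\begin{proof}
Let $u=v'=\Phi v-v$. This function is nonnegative and Lipschitz. Choose
$A(t)$ with $\Phi v(t)=A(t)v(t)$. For each $A\in\mathcal A$, the Lipschitz
function $\Phi v-Av$ vanishes on $\{t\mid A(t)=A\}$, and so does its
derivative almost everywhere on that set. Hence
\[
 u=(A(t)-\Id)\,v,\qquad u'=(A(t)-\Id)\,u\quad\text{almost everywhere.}
\]
Fix $t_0>0$ and a Markovian state $s$. Let the row vector $\mu(t)$ solve
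$\mu'=-\mu\,(A(t)-\Id)$ on $[0,t_0]$, where $\mu(t_0)$ is the point mass
at $s$. This is a Kolmogorov forward equation in the variable $t_0-t$, so
$\mu(t)$ is a probability vector. We have $(\mu u)'=0$ almost everywhere.
Writing components as subscripts, we get
\begin{equation}\label{eq:const}
 t_0\,u_s(t_0)=\int_0^{t_0}\sum_i\mu_iu_i\dd t .
\end{equation}

Let $g(t)=\sum_{i,j}\mu_i\mu_j|v_i-v_j|$. With $\sgn(0)=0$, almost
everywhere
\[
 -g'=2\sum_{i,j}\mu_i\mu_j\sum_lA_{il}
 \Bigl(|v_l-v_j|-|v_i-v_j|-\sgn(v_i-v_j)(v_l-v_i)\Bigr).
\]
Each bracket is nonnegative, since the absolute value is convex. Keeping
only the terms with $i=j$ gives
\[
 -g'\ge2\sum_i\mu_i^2\sum_lA_{il}|v_l-v_i|\ge2\sum_i\mu_i^2u_i .
\]
As $v(0)$ has entries $0$ and $1$, we have $g(0)\le1/2$. So
$\int_0^{t_0}\sum_i\mu_i^2u_i\dd t\le1/4$. The goal components of $v$ are
constant and the others increase by at most $1$, so
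$\int_0^{t_0}\sum_iu_i\dd t\le n$. By the Cauchy--Schwarz inequality, the
right-hand side of~\eqref{eq:const} is at most $\sqrt n/2$. \qed
\end{proof}

By Lemmas~\ref{lem:sandwich} and~\ref{lem:monotone},
$v(kq)-3q\le W^k\one_G\le v(k\delta)$. By Lemma~\ref{lem:slope}
and~\eqref{eq:q},
\[
 \|v(k\delta)-v(kq)\|\le\frac{\sqrt n}2\,\ln\frac\delta q
 \le\frac{\sqrt n}4\,\delta .
\]
This proves the upper bound.

For the lower bound, take a path of $n$ Markovian states followed by an
absorbing goal. Each state has exit rate $1$. It moves on with probability
$n/T$, and otherwise returns to itself. The exact value is
$\sum_{j\ge n}\Po_n(j)$, and the digitised value is
$\sum_{j\ge n}\Bi_{k,qn/T}(j)$. This binomial distribution has mean
$n'=nq/\delta$. By~\eqref{eq:BH}, the error is at least
\[
 \int_{n'}^n\Po_u(n-1)\dd u-q .
\]
We have $n-n'\sim n\delta/2=o(\sqrt n)$. By Stirling's formula the
integrand is $(1+o(1))(2\pi n)^{-1/2}$, uniformly in $u$. As
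$q=o(\delta\sqrt n)$, the error is at least
$(1-o(1))\,\delta\sqrt{n/(8\pi)}$. \qed

\end{document}
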